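\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\zo}{\mathcal{Z}_0}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\LAff}{\operatorname{LAff}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Ped}{\operatorname{Ped}}
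\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{On classification of stably projectionless amenable simple $C^*$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong and Lin proved that the Elliott invariant classifies the separable amenable simple stably projectionless \CA s in the UCT class which have generalized tracial rank at most one and whose traces vanish on $K_0$. We give a short proof of this theorem and of its versions for finite nuclear dimension and for $\zo$-stable \CA s. The proof needs no restriction on the pairing between $K_0$ and traces. One proposition, on lifting homomorphisms from the uniform tracial sequence algebra, produces both the isomorphism and its inverse. Model algebras, determinant maps, $K$-theory with coefficients and homotopy lemmas are not used.
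\end{abstract}

\section{Introduction}

For unital simple \CA s the Elliott program has reached its goal. Those which are separable, amenable and $\cZ$-stable and satisfy the Universal Coefficient Theorem (UCT) are determined by $K$-theory and traces (see \cite{CGSTW} for a proof and for the long history). Brown's stable isomorphism theorem extends this to simple \CA s whose stabilization contains a non-zero projection.

The stably projectionless \CA s require a separate treatment. Elliott, Gong, Lin and Niu introduced generalized tracial rank one for them in \cite{EGLN1} and settled the $KK$-contractible case in \cite{EGLN2}. In \cite{GL2}, Gong and Lin allowed arbitrary $K$-groups, provided that traces vanish on $K_0$. The purpose of this paper is to give a short proof of their theorem, in the following form.

\begin{thm}[see \ref{Tmain}]\label{TI1}
Let $A$ and $B$ be separable amenable simple stably projectionless \CA s which satisfy the UCT. Suppose that each of them has generalized tracial rank at most one or is $\cZ$-stable. Then $A\cong B$ if and only if $\Ell(A)\cong\Ell(B)$.
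\end{thm}

The main theorem of \cite{GL2} (Theorem 1.1 there) is the case in which $gTR(A)\le1$, $gTR(B)\le 1$, $K_0(A)=\ker\rho_A$ and $K_0(B)=\ker\rho_B$. The extension to arbitrary pairings is also due to Gong and Lin (\cite{GL3}, \cite{GL4}). It costs nothing extra here. The other two classification theorems of \cite{GL2} follow at once.

\begin{thm}[see \ref{Tnuc}]\label{TI2}
Let $A$ and $B$ be finite separable simple \CA s of finite nuclear dimension in the UCT class, with $K_0(A)=\ker\rho_A$ and $K_0(B)=\ker\rho_B$. Then $A\cong B$ if and only if $\Ell(A)\cong\Ell(B)$.
\end{thm}

\begin{thm}[see \ref{Tzo}]\label{TI3}
Let $A$ and $B$ be separable amenable simple \CA s in the UCT class. Then $A\otimes\zo\cong B\otimes\zo$ if and only if $\Ell(A\otimes\zo)\cong\Ell(B\otimes\zo)$.
\end{thm}

The proof in \cite{GL2} constructs model algebras and classifies homomorphisms to and from them by total $K$-theory, traces and the group $U(\tilde A)/CU(\tilde A)$. A homotopy lemma then handles finite nuclear dimension. We never compute an invariant for homomorphisms.

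Suppose that the tracial state spaces are compact, and let $q$ be the quotient map from the norm sequence algebra $B_\infty$ onto the tracial sequence algebra $B^\infty$. Its kernel is denoted by $J$. The given map on traces is realized by a homomorphism $\theta$ from $A$ into the tracial completion $\cM_B\subset B^\infty$. We lift $\theta$ to $\chi:A\to E=q^{-1}(\cM_B)$ in such a way that $[\chi]\in KK(A,E)$ comes from $KK(A,B)$. The obstruction to conjugating $\chi$ to a reindexed copy of itself is the image of $[\chi]$ under a homomorphism $KK(A,E)\to KK(A,J)$. That homomorphism kills every class coming from $B$, because reindexing does not move constant sequences. So $\chi$ is equivalent to a homomorphism $A\to B$. A second application of the same argument (Proposition \ref{Pkey}) gives the inverse. The absence of a unit helps: the relevant extensions are absorbing as they stand, so no unit has to be removed and later restored.

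The ideas owe much to work on unital \CA s. Classifying lifts along $q$ by $KK$-theory is the method of Schafhauser \cite{Sch1} and of Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}. These authors have announced a non-unital sequel which, to our knowledge, has not appeared. Lemma \ref{Linverse} is a non-unital form of Schafhauser's $KK$-rigidity argument \cite{Sch2}. The closest work is Gardella's classification of group actions on unital \CA s \cite{Gar}. The plan of lifting a map into (an enlargement of) the tracial completion, with a $KK$-class coming from constant sequences, and then comparing the lift with its reindexings, appears there.

What we add is the following. The method is carried over to stably projectionless \CA s. Existence and invertibility are reduced to a single proposition. A Baire category argument shows that $K_1(\cM_B)=0$, so that $\cM_B$ need not be enlarged. Finally, $\cZ$-stability is replaced by two weaker-looking properties, which are checked directly for generalized tracial rank one in the appendix.

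The substantial results that we quote are Theorems \ref{Tcu}, \ref{Ttr} and \ref{Tabs}. They concern the Cuntz semigroup, tracial completions and absorbing extensions, respectively. No result of \cite{GL2}, \cite{GL3} or \cite{GL4} is used, apart from the existence of the algebra $\zo$ named in Theorem \ref{TI3}.

\section{Preliminaries}

\begin{df}\label{DEll}
Let $A$ be a separable simple \CA. Write $T(A)$ for its tracial states and $\tilde T(A)$ for the cone of densely defined lower semi-continuous traces, with the topology of pointwise convergence on the Pedersen ideal $\Ped(A)$. For $a\in(A\otimes\cK)_+$, put $d_\tau(a)=\lim_n\tau(a^{1/n})$ and $\Her(a)=\overline{a(A\otimes\cK)a}$. Each $\tau\in\tilde T(A)$ induces a homomorphism $K_0(A)\to\R$, also denoted by $\tau$, and $\rho_A(x)(\tau)=\tau(x)$. If $a\ne0$, the $K$-groups, the trace cone and the pairing of $\Her(a)$ are identified with those of $A$. Put $\Sigma_A(\tau)=d_\tau(e)$, where $e\in A$ is strictly positive. For stably projectionless $A$,
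$$
\Ell(A)=(K_0(A),K_1(A),\tilde T(A),\Sigma_A,\rho_A).
$$
An isomorphism $\Ell(A)\cong\Ell(B)$ consists of group isomorphisms $\kappa_i:K_i(A)\to K_i(B)$ and a linear homeomorphism $\gamma:\tilde T(B)\to\tilde T(A)$ such that $\Sigma_A\circ\gamma=\Sigma_B$ and
\begin{equation}\label{Epair}
\tau(\kappa_0(x))=\gamma(\tau)(x)\quad\text{for all } x\in K_0(A),\ \tau\in\tilde T(B).
\end{equation}
When $\rho_A=0$ and $\rho_B=0$, condition \eqref{Epair} is empty and this is the invariant of \cite{GL2}.
\end{df}

\begin{df}\label{DD}
Let $\cD$ be the class of simple \CA s defined in 8.1 of \cite{EGLN1}. It is closed under passing to non-zero hereditary \SCA s (8.6 of \cite{EGLN1}). We need only the following part of the definition (see also 8.11 of \cite{EGLN1}). Suppose that $A\in\cD$, that $F\subset A$ is finite, that $\ep>0$ and that $b\in A_+\setminus\{0\}$. Then $A$ has a \SCA
\begin{equation}\label{ENCCW}
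D\cong\{(f,y)\in C([0,1],F_2)\oplus F_1: f(0)=\phi_0(y),\ f(1)=\phi_1(y)\},
\end{equation}
with $F_1,F_2$ finite dimensional and $\phi_0,\phi_1$ homomorphisms, and there are completely positive contractive (c.p.c.) maps $\phi:A\to A$ and $\psi:A\to D$ such that $\|x-\phi(x)-\psi(x)\|<\ep$ for $x\in F$ and $\phi(x)\lesssim b$ for $x\in A_+$.

A separable simple stably projectionless \CA\ $A$ has \emph{generalized tracial rank at most one}, written $gTR(A)\le1$, if $\Her(e)\in\cD$ for some non-zero $e\in\Ped(A)_+$.
\end{df}

Let $\LAff_+(\tilde T(A))$ consist of $0$ and the suprema of increasing sequences of continuous linear functions on $\tilde T(A)$ which are strictly positive on non-zero traces.

\begin{thm}\label{Tcu}
Let $A$ be separable, amenable, simple and stably projectionless. Suppose that $A$ is $\cZ$-stable or that $gTR(A)\le1$.
\begin{enumerate}
\item[(1)] The cone $\tilde T(A)$ is non-zero and has a compact base, and $a\mapsto(\tau\mapsto d_\tau(a))$ is an isomorphism of ordered semigroups from $Cu(A)$ onto $\LAff_+(\tilde T(A))$.
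\item[(2)] If $a\lesssim b$ in $(A\otimes\cK)_+$, then $a=x^*x$ for some $x$ with $xx^*\in\Her(b)$. If also $b\lesssim a$, one can arrange that $\Her(xx^*)=\Her(b)$.
\end{enumerate}
\end{thm}

For $\cZ$-stable algebras, see Theorem 6.6 of \cite{ERS} and Theorem 1.2 of \cite{Rob}. For $gTR(A)\le1$, part (1) is 11.8 of \cite{EGLN1}, and (2) follows from stable rank one (11.5 of \cite{EGLN1}) and Theorem 3 of \cite{CEI}. In (2), the polar part of $x$ implements an isomorphism $\Her(a)\cong\Her(xx^*)$ which respects the identifications made in \ref{DEll}.

\begin{df}\label{Dseq}
Let $B$ be a separable simple \CA\ with $T(B)$ non-empty and compact. Put $\|b\|_2=\sup_{\tau\in T(B)}\tau(b^*b)^{1/2}$ and
$$
B_\infty=\ell^\infty(B)/\{(b_n):\|b_n\|\to0\},\qquad B^\infty=\ell^\infty(B)/\{(b_n):\|b_n\|_2\to0\}.
$$
Let $q:B_\infty\to B^\infty$ be the quotient map, let $J=\ker q$, and let $\iota:B\to B_\infty$ be the inclusion by constant sequences. We regard $B$ as a subalgebra of $B^\infty$ by means of $q\iota$.

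The classes of bounded $\|\cdot\|_2$-Cauchy sequences form a \SCA\ $\cM_B\subset B^\infty$, the \emph{tracial completion} of $B$. By Dini's theorem, an increasing approximate identity of $B$ represents a common unit of $\cM_B$ and $B^\infty$. Each $\tau\in T(B)$ extends to $\cM_B$ by continuity. The unit ball of $\cM_B$ is the $\|\cdot\|_2$-completion of the unit ball of $B$. In particular, bounded sequences in $\cM_B$ also represent elements of $B^\infty$.

A \emph{limit trace} on $B_\infty$ or $B^\infty$ is one of the form $(b_n)\mapsto\lim_\omega\tau_n(b_n)$, with $\tau_n\in T(B)$ and $\omega$ any free ultrafilter. Its restriction to $\cM_B$ is the extension of an element of $T(B)$. A homomorphism $\theta:A\to B^\infty$ is called \emph{normalized} if $\tau\circ\theta\in T(A)$ for every limit trace $\tau$.

A \emph{reindexing} is a map $r:\N\to\N$ with $r(n)\to\infty$. It induces endomorphisms $r^*:(b_n)\mapsto(b_{r(n)})$ of $B_\infty$ and $B^\infty$. Note that $r^*\iota=\iota$ and that $r^*$ fixes $\cM_B$ pointwise.

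For homomorphisms $\phi,\psi:A\to E$, we write $\phi\approx\psi$ if there are unitaries $u_n\in1+E$ with $\|u_n\phi(a)u_n^*-\psi(a)\|\to0$ for all $a\in A$. Unitaries in $1+B_\infty$ lift to sequences of unitaries in $1+B$.
\end{df}

\begin{df}\label{DS}
Let $\cS$ be the class of non-unital separable amenable simple \CA s $B$ such that $T(B)$ is non-empty and compact and the following hold.
\begin{enumerate}
\item[(a)] (Strict comparison.) If $a,b\in M_n(B)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$, then $a\lesssim b$.
\item[(b)] (Uniform McDuff property.) For every $k$ there is a unital homomorphism $M_k\to B^\infty\cap B'$.
\end{enumerate}
If $B\in\cS$, then $M_n(B)\in\cS$ and $\cM_{M_n(B)}=M_n(\cM_B)$.
\end{df}

\begin{thm}\label{Ttr}
Let $A,B\in\cS$.
\begin{enumerate}
\item[(1)] For every affine homeomorphism $\gamma:T(B)\to T(A)$ there is a homomorphism $\theta:A\to\cM_B$ with $\tau\circ\theta=\gamma(\tau)$ for all $\tau\in T(B)$.
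\item[(2)] Two homomorphisms $A\to\cM_B$ which agree on every $\tau\in T(B)$ are conjugate by a unitary of $B^\infty$.
\item[(3)] Projections in $\cM_B$ which agree on $T(B)$ are equivalent, and every continuous affine function $T(B)\to[0,1]$ is the trace of a projection in $\cM_B$.
\item[(4)] The unitary group of $B^\infty\cap B'$ is connected.
\end{enumerate}
\end{thm}

In the language of \cite{TC}, $\cM_A$ and $\cM_B$ are amenable factorial tracially complete \CA s of type $\mathrm{II}_1$. By \ref{DS}(b) they have property $\Gamma$, and hence complemented partitions of unity (Theorem 1.4 of \cite{TC}). Parts (1) and (3) are then contained in Theorems 9.13 and 1.3 of \cite{TC}. Parts (2) and (4) are the uniqueness theorem and Proposition 2.1 of \cite{CETW}.

\begin{df}\label{DKK}
For separable $A$ and arbitrary $E$, let $KK(A,E)=\varinjlim KK(A,E_0)$, where $E_0$ runs over the separable \SCA s of $E$. The product of $\kappa\in KK(A,B)$ and $\lambda\in KK(B,E)$ is written $\kappa\cdot\lambda$. If $A$ is amenable, then $KK(A,-)$ agrees with $E$-theory on separable algebras (25.6.3 of \cite{Bl}), so every extension has a natural six-term exact sequence.

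Let $j:J\to E$ be the inclusion of an ideal. Homomorphisms $\phi,\psi:A\to E$ with $(\phi-\psi)(A)\subset J$ form a \emph{Cuntz pair}. Its class $[\phi,\psi]\in KK(A,J)$ is natural, is invariant under homotopies of Cuntz pairs, vanishes if $\phi=\psi$, and satisfies $j_*[\phi,\psi]=[\phi]-[\psi]$.

Suppose that $\alpha$ is an endomorphism of $E$ with $\alpha(x)-x\in J$ for all $x\in E$. The $\alpha$-invariant separable subalgebras $E_0$ are cofinal, and each carries the class $[\alpha,\id]\in KK(E_0,E_0\cap J)$. Multiplication by these classes defines a homomorphism $\delta_\alpha:KK(A,E)\to KK(A,J)$. By associativity and naturality,
\begin{equation}\label{Edelta}
\delta_\alpha(\kappa\cdot[\beta])=\kappa\cdot[\alpha\beta,\beta]
\end{equation}
for every separable $B$, every $\kappa\in KK(A,B)$ and every homomorphism $\beta:B\to E$. In particular $\delta_\alpha([\chi])=[\alpha\chi,\chi]$ for $\chi:A\to E$.
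\end{df}

\begin{thm}\label{Tabs}
Let $0\to I\to P\to A\to0$ be an extension of separable \CA s, with $I$ stable and $A$ amenable and non-unital. Suppose that it is purely large, that is, for each $x\in P\setminus I$ the algebra $\overline{xIx^*}$ has a stable \SCA\ which is full in $I$.
\begin{enumerate}
\item[(1)] If the class of the extension in $KK^1(A,I)$ is zero, then the extension splits.
\item[(2)] If $\chi_0$ is a splitting and $\xi\in KK(A,I)$, there is a splitting $\chi$ with $[\chi,\chi_0]=\xi$.
\item[(3)] If $\chi,\chi'$ are splittings with $[\chi,\chi']=0$, then $\chi\approx\chi'$.
\end{enumerate}
\end{thm}

\begin{proof}
By the Elliott--Kucerovsky theorem \cite{EK}, in Gabe's version for non-unital quotients \cite{Ga1}, the extension absorbs every split extension. Since $KK^1(A,I)=\mathrm{Ext}(A,I)$, this gives (1). Splittings correspond to homomorphisms $A\to M(I)$ lifting the Busby map, and all of these are absorbing (Proposition 5.10 of \cite{CGSTW}). Every element of $KK(A,I)$ is the class of a Cuntz pair whose second entry is a prescribed absorbing homomorphism (Theorem 5.14 of \cite{CGSTW}). This gives (2). Two absorbing homomorphisms forming a Cuntz pair of class zero are asymptotically conjugate by unitaries in $1+I$ (Szab\'o, Theorem A of \cite{Sz}). This gives (3).
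\end{proof}

\section{The unitary group of the tracial completion}

\begin{lem}\label{LK1}
Let $B\in\cS$. Then exponentials are norm dense in the unitary group $U(\cM_B)$. Consequently $K_1(\cM_B)=0$.
\end{lem}

\begin{proof}
Put $f_l(z)=(1-l|z+1|)_+$ for $z\in\T$. For $k\ge1$, consider the norm open set
$$
U_k=\{u\in U(\cM_B):\ \sup_{\tau\in T(B)}\tau(f_l(u))<2/k\ \text{ for some } l\}.
$$
We claim that $U_k$ is dense. Let $u\in U(\cM_B)$ and $0<\delta<1$. Choose a unital copy of $M_k$ in $B^\infty\cap B'$, with diagonal projections $p_1,\dots,p_k$. By $\|\cdot\|_2$-density it commutes with $\cM_B$. Hence $\tau(xp_j)=\tau(x)/k$ for $x\in\cM_B$ and all limit traces $\tau$. Put $h=\sum_j(j/k)p_j$. Choose $l$ so large that the functions $z\mapsto f_l(e^{i\delta j/k}z)$, $1\le j\le k$, have disjoint supports. Then, for every limit trace $\tau$,
$$
\tau(f_l(ue^{i\delta h}))=\frac1k\sum_{j=1}^k\tau(f_l(e^{i\delta j/k}u))\le\frac1k .
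$$
Represent $h$ by positive contractions $h_n\in B$. For large $n$, the unitary $ue^{i\delta h_n}$ lies in $U_k$, and its distance from $u$ is at most $\delta$. This proves the claim.

By Baire's theorem, $\bigcap_kU_k$ is dense. Let $u$ belong to it. As $(f_l)$ decreases, $\|f_l(u)\|_2\to0$. The functions $g_l=(1-f_l)\operatorname{Arg}$, with $\operatorname{Arg}$ taking values in $(-\pi,\pi]$, are continuous on $\T$. They satisfy $|g_l|\le\pi$, $|g_l-g_m|\le\pi f_l$ for $m\ge l$, and $|e^{ig_l(z)}-z|\le\pi f_l(z)$. So $g_l(u)$ converges in $\|\cdot\|_2$ to a self-adjoint $a\in\cM_B$, and $e^{ia}=u$.

It follows that $U(\cM_B)$ is connected. The same applies to $M_n(B)$ for all $n$, so $K_1(\cM_B)=0$.
\end{proof}

\begin{cor}\label{CKK}
Let $B\in\cS$ and let $A$ be a separable \CA\ satisfying the UCT. If $\lambda\in KK(A,\cM_B)$ and $\tau(\lambda_*(x))=0$ for all $x\in K_0(A)$ and $\tau\in T(B)$, then $\lambda=0$.
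\end{cor}

\begin{proof}
By \ref{Ttr}(3), applied to all $M_n(B)$, traces identify $K_0(\cM_B)$ with the divisible group $\Aff(T(B))$. By \ref{LK1}, $K_1(\cM_B)=0$. Start with a separable subalgebra over which $\lambda$ is defined, and adjoin repeatedly the countably many partial isometries, projections and unitary paths which witness these facts for its $K$-theory. In the limit we get a separable $M_0\subset\cM_B$ such that $K_1(M_0)=0$ and traces embed $K_0(M_0)$ as a divisible subgroup of $\Aff(T(B))$. The UCT gives $KK(A,M_0)=\mathrm{Hom}(K_0(A),K_0(M_0))$, and the conclusion follows.
\end{proof}

\section{Existence and uniqueness of lifts}

Throughout this section $A,B\in\cS$, and $\theta:A\to B^\infty$ is a normalized homomorphism. It is injective, since $A$ is simple. The first lemma is a variation on Schafhauser's use of strict comparison in $J$ (see \cite{Sch1}).

\begin{lem}\label{Lcomp}
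Let $x\in(B_\infty)_+$ satisfy $q(x)\in\theta(A)$ and $\|q(x)\|>1$. For every positive contraction $y\in J$ and every $\ep>0$ there is a contraction $z\in J$ such that
$$
\|z^*x^2z-y\|\le\ep\quad\text{and}\quad yxz=0.
$$
\end{lem}

\begin{proof}
A diagonal argument, applied to a quasicentral approximate identity of $J$, gives a positive contraction $f\in J$ with $fx=xf$ and $fy=y$. Put $b=(1-f)(x-1)_+\ge0$. Then $yb=0$, and $q(b)=\theta(a)$ for some non-zero $a\in A_+$. Since $T(A)$ is compact and consists of faithful traces, there is $c>0$ with $\tau(b)\ge2c$ for all limit traces $\tau$.

Represent $b$ and $y$ by positive sequences with $\|b_n\|\le\|b\|$ and $\|y_n\|\le 1$. For all large $n$ and all $\tau\in T(B)$,
$$
d_\tau((y_n-\ep/2)_+)\le\frac{2\tau(y_n)}{\ep}<\frac{c}{2\|b\|}\le\frac{\tau(b_n)-c}{\|b\|}\le d_\tau((b_n-c)_+).
$$
By strict comparison, for large $n$ there is $w_n\in B$ with $w_n^*w_n=(y_n-\ep)_+$ and $w_nw_n^*\in\Her((b_n-c)_+)$. These define a contraction $w\in J$ with $w^*w=(y-\ep)_+$ and $w=g(b)w$, where $g(t)=\min(t/c,1)$. In particular $w\in\overline{bB_\infty}$, so $yw=0$. Put $h(t)=1/\max(t,1)$ and $z=h(x)w$. Since $xh(x)b=b$, we have $xz=w$. The lemma follows.
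\end{proof}

\begin{lem}\label{Lsep}
Let $E_1\subset B_\infty$ be a separable \SCA\ with $\theta(A)\subset q(E_1)$. There is a separable \SCA\ $E'$ with $E_1\subset E'\subset E_1+J$ such that $I=E'\cap J$ is stable and, with $P=E'\cap q^{-1}(\theta(A))$, the extension
\begin{equation}\label{Eext}
0\longrightarrow I\longrightarrow P\xrightarrow{\ \theta^{-1}q\ }A\longrightarrow0
\end{equation}
is purely large.
\end{lem}

\begin{proof}
Given $E_n$, obtain $E_{n+1}$ by adjoining the elements $z$ provided by \ref{Lcomp} for all rational $\ep>0$ and for a countable dense set of the admissible pairs $(x,y)$ in $E_n$. Let $E'=\overline{\bigcup_nE_n}$. Then $\bigcup_n(E_n\cap J)$ is dense in $I$, and $P=(E_1\cap P)+I$. As the elements $z$ are contractions, we obtain the following. If $x\in P_+$ and $\|q(x)\|>1$, if $y\in I$ is a positive contraction and if $\ep>0$, then there is $w\in xI$ with
\begin{equation}\label{EHR}
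\|w^*w-y\|<\ep\quad\text{and}\quad\|yw\|<\ep.
\end{equation}
The Hjelmborg--R\o rdam criterion \cite{HR} says that a separable \CA\ is stable if, for every positive contraction $y$ and every $\ep>0$, it contains an element $w$ satisfying \eqref{EHR}. So $I$ is stable.

Now let $x\in P\setminus I$ and $H=\overline{xIx^*}$. Replacing $x$ by a multiple of $xx^*$ does not change $H$, so we may assume that $x\ge0$ and $\|q(x)\|>1$. In \eqref{EHR} we have $ww^*\in H$. Hence $H$ is full in $I$. If $y\in H$, choose $e$ far along an approximate identity of $H$. Then $we\in H$ and $\|w-we\|^2<2\ep$. So $H$ also satisfies the criterion, and is stable.
\end{proof}

\begin{thm}\label{Tlift}
Let $N\subset B^\infty$ be a \SCA\ containing $\theta(A)$, and let $E=q^{-1}(N)$.
\begin{enumerate}
\item[(1)] If $\zeta\in KK(A,E)$ and $q_*\zeta=[\theta]$ in $KK(A,N)$, there is a homomorphism $\chi:A\to E$ with $q\chi=\theta$ and $[\chi]=\zeta$.
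\item[(2)] If $\chi,\chi':A\to B_\infty$ are homomorphisms lifting $\theta$ and $[\chi,\chi']=0$ in $KK(A,J)$, then $\chi\approx\chi'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose a separable $E_1\subset E$ such that $\theta(A)\subset q(E_1)$, the class $\zeta$ is defined over $E_1$, and $q_*\zeta=[\theta]$ already holds in $KK(A,q(E_1))$. Take $E'$, $I$ and $P$ from \ref{Lsep}. Let $\partial$ be the boundary map in $KK(A,-)$ of
$$
0\longrightarrow I\stackrel{j}{\longrightarrow} E'\stackrel{q}{\longrightarrow} q(E_1)\longrightarrow0 .
$$
The extension \eqref{Eext} is the pullback of this one along $\theta$. Up to sign, its class is therefore $\partial[\theta]=\partial q_*\zeta=0$. By \ref{Tabs}(1) it has a splitting $\chi_0$. Since $q_*(\zeta-[\chi_0])=0$, exactness gives $\xi\in KK(A,I)$ with $j_*\xi=\zeta-[\chi_0]$. By \ref{Tabs}(2) there is a splitting $\chi$ with $[\chi,\chi_0]=\xi$. Then $[\chi]=[\chi_0]+j_*\xi=\zeta$.

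(2) Choose a separable $E_1\subset B_\infty$ which contains $\chi(A)$ and $\chi'(A)$ and is so large that $[\chi,\chi']=0$ in $KK(A,E_1\cap J)$. Apply \ref{Lsep} and \ref{Tabs}(3).
\end{proof}

\section{Construction of homomorphisms}

The following is Gabe's intertwining through reindexing (Theorem 4.3 of \cite{Ga2}), which goes back to Kirchberg and Phillips. We include the short proof.

\begin{lem}\label{Ldescent}
Let $A,B\in\cS$ and let $\chi:A\to B_\infty$ be a homomorphism with $r^*\chi\approx\chi$ for every reindexing $r$. Then $\chi\approx\iota\psi$ for some homomorphism $\psi:A\to B$.
\end{lem}

\begin{proof}
By the Choi--Effros theorem, $\chi$ lifts to c.p.c.\ maps $\chi_n:A\to B$. Let $(F_k)$ be an increasing sequence of finite subsets of $A$ with dense union. For each $k$ there is $n_k$ such that, for all $m,n\ge n_k$, some unitary in $1+B$ conjugates $\chi_m$ to within $2^{-k}$ of $\chi_n$ on $F_k$. Otherwise there would be reindexings $r$ and $s$ such that this fails for every pair $(r(j),s(j))$, contradicting $r^*\chi\approx\chi\approx s^*\chi$.

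Take $(n_k)$ strictly increasing. Choose unitaries $v_k\in1+B$ inductively, so that $\Ad(v_{k+1})\chi_{n_{k+1}}$ is within $2^{-k}$ of $\Ad(v_k)\chi_{n_k}$ on $F_k$. These maps converge pointwise to a homomorphism $\psi$. For every $n\ge n_k$, a unitary conjugate of $\chi_n$ is within $3\cdot2^{-k}$ of $\psi$ on $F_k$. Hence $\chi\approx\iota\psi$.
\end{proof}

\begin{prop}\label{Pkey}
Let $A,B\in\cS$, let $w\in B^\infty$ be a unitary, and let $N$ be a \CA\ with
$$
B\subset N\subset w\cM_Bw^*.
$$
Let $\theta:A\to N$ be a normalized homomorphism, and let $\kappa\in KK(A,B)$ have image $[\theta]$ in $KK(A,N)$. Put $E=q^{-1}(N)$. Then there are homomorphisms $\chi:A\to E$ and $\psi:A\to B$ such that
$$
q\chi=\theta,\qquad[\chi]=\kappa\cdot[\iota]\ \text{ in } KK(A,E),\qquad\chi\approx\iota\psi\ \text{ in }B_\infty.
$$
Moreover, $\psi_*=\kappa_*$ on $K_*(A)$, and $\tau\circ\psi=\tau\circ\theta$ for every limit trace $\tau$.
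\end{prop}

\begin{proof}
Theorem \ref{Tlift}(1) provides a lift $\chi$ of $\theta$ with $[\chi]=\kappa\cdot[\iota]$. Fix a reindexing $r$, and put $v=w\,r^*(w^*)$. Since $r^*$ fixes $\cM_B$ pointwise,
\begin{equation}\label{Einner}
v\,r^*(x)\,v^*=x\quad\text{for all } x\in N.
\end{equation}
In particular $v$ commutes with $B$. By \ref{Ttr}(4), $v=e^{ih_1}\cdots e^{ih_m}$ with self-adjoint $h_1,\dots,h_m\in B^\infty\cap B'$. Lift each $h_j$ to a self-adjoint $\tilde h_j\in B_\infty$, and put
$$
u_t=e^{it\tilde h_1}\cdots e^{it\tilde h_m}\in1+B_\infty,\qquad t\in[0,1].
$$
Then $(\Ad(u_t)\iota,\iota)$ is a homotopy of Cuntz pairs from $B$ to $J$. So $[\Ad(u_1)\iota,\iota]=0$ in $KK(B,J)$.

Let $\alpha=\Ad(u_1)\circ r^*$. By \eqref{Einner}, $\alpha(x)-x\in J$ for all $x\in E$. Also $\alpha\iota=\Ad(u_1)\iota$. Now \eqref{Edelta} gives
$$
[\alpha\chi,\chi]=\delta_\alpha([\chi])=\delta_\alpha(\kappa\cdot[\iota])=\kappa\cdot[\Ad(u_1)\iota,\iota]=0\quad\text{in } KK(A,J).
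$$
By \ref{Tlift}(2), $\alpha\chi\approx\chi$, and so $r^*\chi\approx\chi$. Lemma \ref{Ldescent} provides $\psi$.

The statement on traces follows from $\chi\approx\iota\psi$. So does the equality $\iota_*\psi_*=\chi_*=\iota_*\kappa_*$ of maps into $K_*(B_\infty)$. Finally, $\iota_*$ is injective on $K_*(B)$, because a partial isometry or a unitary path which kills a class over $B_\infty$ lifts, at a large index, to one which kills it over $B$.
\end{proof}

\section{The isomorphism theorem}

For $A,B\in\cS$, let us call a homomorphism $\phi:A\to B$ an \emph{equivalence} if it is bijective on $K_*$ and $\phi_T(\tau)=\tau\circ\phi$ defines a homeomorphism from $T(B)$ onto $T(A)$.

\begin{lem}[cf.\ \cite{Sch2}]\label{Linverse}
Let $A,B\in\cS$ satisfy the UCT, and let $\phi:A\to B$ be an equivalence. Then there is an equivalence $\psi:B\to A$ with $\psi\phi\approx\id_A$.
\end{lem}

\begin{proof}
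In this proof $q$, $J$ and $\iota$ refer to $A$. By the UCT, $[\phi]$ has an inverse $\kappa\in KK(B,A)$ (Proposition 7.3 of \cite{RS}). By \ref{Ttr}(1) there is $\theta_0:B\to\cM_A$ with $\tau\circ\theta_0=\phi_T^{-1}(\tau)$ for $\tau\in T(A)$. Then $\theta_0\phi$ agrees on traces with the inclusion $A\subset\cM_A$. By \ref{Ttr}(2) there is a unitary $w\in A^\infty$ such that $\theta=\Ad(w)\theta_0$ satisfies $\theta\phi(a)=a$ for all $a\in A$.

Put $N=\theta(B)$ and $E=q^{-1}(N)$. Then $A\subset N\subset w\cM_Aw^*$, and $\theta$ is normalized. The inclusion $A\to N$ is $\theta\phi$, so the image of $\kappa$ in $KK(B,N)$ is $\kappa\cdot[\phi]\cdot[\theta]=[\theta]$. Apply \ref{Pkey} with the roles of $A$ and $B$ exchanged. We get a lift $\chi:B\to E$ of $\theta$ with $[\chi]=\kappa\cdot[\iota]$, and a homomorphism $\psi:B\to A$ with $\chi\approx\iota\psi$. Since $\psi_*=\phi_*^{-1}$ and $\psi_T=\phi_T^{-1}$, the map $\psi$ is an equivalence.

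Both $\chi\phi$ and $\iota$ lift the inclusion $A\to A^\infty$, and
$$
[\chi\phi]=[\phi]\cdot\kappa\cdot[\iota]=[\iota]\quad\text{in } KK(A,E).
$$
The extension $0\to J\to E\to N\to0$ is split by $\chi\theta^{-1}$, so $KK(A,J)\to KK(A,E)$ is injective. Hence $[\chi\phi,\iota]=0$. By \ref{Tlift}(2), $\iota\psi\phi\approx\chi\phi\approx\iota$. Therefore $\psi\phi\approx\id_A$.
\end{proof}

\begin{thm}\label{Tcompact}
Let $A,B\in\cS$ satisfy the UCT. Let $\kappa_i:K_i(A)\to K_i(B)$, $i=0,1$, be isomorphisms, and let $\gamma:T(B)\to T(A)$ be an affine homeomorphism such that \eqref{Epair} holds for $\tau\in T(B)$. Then $(\kappa_0,\kappa_1,\gamma)$ is induced by an isomorphism $A\to B$.
\end{thm}

\begin{proof}
By the UCT, some $\kappa\in KK(A,B)$ induces $\kappa_0$ and $\kappa_1$. Let $\theta:A\to\cM_B$ realize $\gamma$, as in \ref{Ttr}(1). By \eqref{Epair} and \ref{CKK}, the image of $\kappa$ in $KK(A,\cM_B)$ is $[\theta]$. Proposition \ref{Pkey}, with $N=\cM_B$ and $w=1$, gives an equivalence $\phi:A\to B$ inducing $(\kappa_0,\kappa_1,\gamma)$.

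Two applications of \ref{Linverse} give $\psi:B\to A$ and $\phi':A\to B$ with $\psi\phi\approx\id_A$ and $\phi'\psi\approx\id_B$. Then $\phi'\approx\phi'\psi\phi\approx\phi$, so $\phi\psi\approx\id_B$. By Elliott's intertwining argument (2.3.4 of \cite{Ror}), $\phi$ is approximately unitarily equivalent to an isomorphism. That isomorphism induces the same maps on $K$-theory and traces.
\end{proof}

The passage to arbitrary scales is the familiar one (compare Section 13 of \cite{GL2}).

\begin{thm}\label{Tmain}
Let $A$ and $B$ be separable amenable simple stably projectionless \CA s which satisfy the UCT. Suppose that each of them has generalized tracial rank at most one or is $\cZ$-stable. Then every isomorphism $\Ell(A)\cong\Ell(B)$ is induced by an isomorphism $A\to B$. In particular, $A\cong B$ if and only if $\Ell(A)\cong\Ell(B)$.
\end{thm}

\begin{proof}
Let $(\kappa_0,\kappa_1,\gamma)$ be given. Fix a non-zero $a_0\in\Ped(A)_+$ and a small $\lambda>0$, and put $f(\tau)=\lambda\tau(a_0)$. By \ref{Tcu}(1) there are $a\in(A\otimes\cK)_+$ and $b\in(B\otimes\cK)_+$ with rank functions $f$ and $f\circ\gamma$. Put $A_0=\Her(a)$ and $B_0=\Her(b)$. The norm of $\tau|_{A_0}$ is $f(\tau)$. So $T(A_0)=f^{-1}(1)$ is compact, as is $T(B_0)$, and $\gamma$ maps $T(B_0)$ onto $T(A_0)$.

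We check that $A_0\in\cS$. It is projectionless, hence non-unital, and it has strict comparison by \ref{Tcu}(1). If $A$ is $\cZ$-stable, then $A_0\cong A_0\otimes\cZ^{\otimes\infty}$. Since $\cZ$ admits c.p.c.\ order zero maps from $M_k$ whose value at $1$ has trace arbitrarily close to $1$, condition \ref{DS}(b) holds. Suppose instead that $gTR(A)\le1$, say $\Her(e)\in\cD$. As $\tilde T(A)$ has a compact base, $f(\tau)\le d_\tau(e)$ for all $\tau$ when $\lambda$ is small. By \ref{Tcu}, $A_0$ is then isomorphic to a hereditary \SCA\ of $\Her(e)$. So $A_0\in\cD$, and \ref{DS}(b) holds by \ref{TMcDuff}. In the same way $B_0\in\cS$ for small $\lambda$. Both algebras satisfy the UCT, being stably isomorphic to $A$ and $B$.

Theorem \ref{Tcompact} gives an isomorphism $\Phi:A_0\to B_0$ inducing $(\kappa_0,\kappa_1,\gamma)$. By \ref{Tcu}(1) there is $c\in(A_0\otimes\cK)_+$ with rank function $\Sigma_A$. Then $c'=(\Phi\otimes\id_\cK)(c)$ has rank function $\Sigma_A\circ\gamma=\Sigma_B$. By \ref{Tcu}, applied in the stabilizations of $A$ and $B$,
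$$
A\cong\Her(c)\cong\Her(c')\cong B .
$$
The outer isomorphisms respect the identifications in \ref{DEll}, so the composition induces $(\kappa_0,\kappa_1,\gamma)$. The converse implication in the last statement is clear.
\end{proof}

\section{Finite nuclear dimension and $\zo$-stable \CA s}

\begin{thm}\label{Tnuc}
Let $A$ and $B$ be finite separable simple \CA s of finite nuclear dimension which satisfy the UCT. Suppose that $K_0(A)=\ker\rho_A$ and $K_0(B)=\ker\rho_B$. Then $A\cong B$ if and only if
$$
(K_0(A),K_1(A),\tilde T(A),\Sigma_A)\cong(K_0(B),K_1(B),\tilde T(B),\Sigma_B).
$$
\end{thm}

\begin{proof}
A separable simple \CA\ of finite nuclear dimension with no non-zero trace is purely infinite (Theorem 5.4 of \cite{WZ}). So $\tilde T(A)\ne\{0\}$. A non-zero projection in $A\otimes\cK$ would have non-zero trace, contrary to $K_0(A)=\ker\rho_A$. Thus $A$ is stably projectionless, and in particular non-elementary. Non-elementary separable simple \CA s of finite nuclear dimension are $\cZ$-stable \cite{Ti}. The same holds for $B$, and \ref{Tmain} applies.
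\end{proof}

The algebra $\zo$ of \cite{GL2} is a non-unital separable amenable simple $\cZ$-stable \CA\ in the UCT class. Its traces are the multiples of one tracial state $t$, and $K_0(\zo)=\ker\rho_{\zo}=\Z$ and $K_1(\zo)=0$. We use nothing else about it.

\begin{thm}\label{Tzo}
Let $A$ and $B$ be separable amenable simple \CA s which satisfy the UCT. Then $A\otimes\zo\cong B\otimes\zo$ if and only if $\Ell(A\otimes\zo)\cong\Ell(B\otimes\zo)$. (In the absence of traces, the invariant is the pair of $K$-groups.)
\end{thm}

\begin{proof}
Both tensor products are non-unital, separable, amenable, simple and $\cZ$-stable, and satisfy the UCT. If they have no non-zero traces, they are purely infinite and stable, and the Kirchberg--Phillips theorem applies (see 8.4.1 of \cite{Ror}). Otherwise, every trace on $A\otimes\zo$ has the form $\tau\otimes t$, and $K_0(A\otimes\zo)=K_0(A)\otimes K_0(\zo)$ by the K\"unneth formula. So all traces vanish on $K_0(A\otimes\zo)$, and $A\otimes\zo$ is stably projectionless. The same is true of $B\otimes\zo$. Apply \ref{Tmain}.
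\end{proof}

\section{Appendix}

Here we verify condition \ref{DS}(b) for \CA s in $\cD$. This is needed only for the case $gTR\le1$ of Theorem \ref{Tmain}. The proof adapts Winter's construction of central order zero maps (\cite{Wi}; see \cite{Ti} for the non-unital setting), which becomes brief for one-dimensional building blocks.

We use Lemma 7.6 of \cite{KR}: if $\mu,\mu':M_k\to C$ are c.p.c.\ order zero maps with commuting ranges and $\mu(1)+\mu'(1)\le1$, then there is a c.p.c.\ order zero map $\mu'':M_k\to C$ with $\mu''(1)=\mu(1)+\mu'(1)$.

\begin{thm}\label{TMcDuff}
Let $A\in\cD$ be separable and amenable, with $T(A)$ compact. Then for every $k$ there is a unital homomorphism $M_k\to A^\infty\cap A'$.
\end{thm}

\begin{proof}
Put $C=A^\infty\cap A'$. For $z\in C_+$ and $c>0$, write $z\succeq c$ if $\tau(az)\ge c\,\tau(a)$ for all $a\in A_+$ and all limit traces $\tau$. Given a separable \SCA\ $S\subset A^\infty$ and finitely many elements $z\in C$, any sufficiently fast reindexing $r$ has the following property:
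\begin{equation}\label{Ereindex}
r^*(z)\in C\cap S',\quad\text{and if } z\succeq c\ \text{ then }\ \tau(s\,r^*(z))\ge c\,\tau(s)\ \text{ for all } s\in S_+ .
\end{equation}
Indeed, at the $n$-th index one has to meet, within $1/n$, finitely many conditions involving the $n$-th terms of elements of $S$.

By \ref{Tcu}, every hereditary \SCA\ of $A$ is, for each $k$, a $k\times k$ matrix algebra over some \CA. In particular $A$ has non-zero positive elements of uniformly small rank.

\smallskip
\emph{Step 1. For every $k$ there are c.p.c.\ order zero maps $\mu_0,\mu_1:M_k\to C$ with $\mu_0(1)+\mu_1(1)\succeq1$.}

By \ref{DD}, with $b$ of small rank, any finite set of positive contractions in $A$ is arbitrarily close in $\|\cdot\|_2$ to a finite set $F$ of positive contractions in a subalgebra $D$ of the form \eqref{ENCCW}. So it suffices, given $\ep>0$, to find c.p.c.\ order zero maps $\mu_0,\mu_1:M_k\to A$ such that, for $x\in F$, $y\in M_k$ and $\tau\in T(A)$,
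\begin{equation}\label{Ecolour}
\|[\mu_i(y),x]\|\le2\ep\|y\|\quad\text{and}\quad\tau(x(\mu_0(1)+\mu_1(1)))\ge\tau(x)-\ep.
\end{equation}
Let $g_0,\dots,g_{2n-1}$ be the partition of unity on the circle $[0,1]/(0\sim1)$ by equally spaced tent functions, with $g_0(0)=1$. These are central multipliers of $D$. Put $I_j=\overline{g_jD}$ and $H_j=\overline{I_jAI_j}$. Distinct $H_j$ with indices of the same parity are orthogonal. If $n$ is large, each $x\in F$ acts on $I_j$ as a multiplier within $\ep$ of a unital finite dimensional algebra $G_j\subset M(I_j)\subset M(H_j)$. For $j\ne0$, take for $G_j$ the constant functions with values in $F_2$. For $j=0$, adjoin the unit to the copy of $F_1$ acting through $\phi_0$ near $0$ and through $\phi_1$ near $1$.

The commutant $M(H_j)\cap G_j'$ is a direct sum of algebras $M(pH_jp)$, with $p$ a minimal projection of $G_j$. Each $pH_jp$ is hereditary in $A$, hence is a $k\times k$ matrix algebra. So there is a unital homomorphism $\sigma_j:M_k\to M(H_j)\cap G_j'$. By averaging over a compact unitary group, $H_j$ has an approximate identity commuting with $G_j$ and $\sigma_j(M_k)$. Choose $e_j$ far along it, and put
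$$
\mu_i(y)=\sum_{j\equiv i\ (\mathrm{mod}\ 2)}e_j\sigma_j(y),\qquad i=0,1.
$$
The first estimate in \eqref{Ecolour} holds in each $H_j$, and hence for these orthogonal sums. For the second, note that $0\le g_jx\le x$ and $g_jx\in H_j$. So
$$
\sum_j\tau(xe_j)\ge\sum_j\tau(g_jxe_j)\ge\tau(x)-\ep .
$$

\emph{Step 2. There are orthogonal positive contractions $s_0,s_1\in C$ with $s_0\succeq1/16$ and $s_1\succeq 1/16$.}

Apply Step 1 with $k=4$, and put $z=\frac12(\mu_0(e_{11})+\mu_1(e_{11}))$. For $a\in A_+$ and a limit trace $\tau$, the functional $\sigma=\tau(a\,\cdot\,)$ is a positive trace on $C$, with $\sigma(1)=\tau(a)$. The four elements $\mu_i(e_{ll})$, $1\le l\le 4$, are orthogonal and equivalent. Hence
$$
\sigma(z)\ge\sigma(1)/8\quad\text{and}\quad d_\sigma(z)\le d_\sigma(\mu_0(e_{11}))+d_\sigma(\mu_1(e_{11}))\le\sigma(1)/2 .
$$
So $s_0=(z-1/16)_+$ and $s_1=(1-16z)_+$ have the required properties.

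\smallskip
\emph{Step 3. Conclusion.}

Fix $k$, and take $\mu_0,\mu_1$ from Step 1. Reindex the pair $s_0,s_1$ as in \eqref{Ereindex}, with $S$ generated by $A$ and the ranges of $\mu_0$ and $\mu_1$. Then $\nu=s_0\mu_0+s_1\mu_1$ is a c.p.c.\ order zero map $M_k\to C$ with $\nu(1)\succeq1/16$.

Now let $\mu:M_k\to C$ be any c.p.c.\ order zero map. Reindex $\nu$ as in \eqref{Ereindex}, with $S$ generated by $1$ and $\mu(M_k)$. The lemma of \cite{KR}, applied to $\mu$ and $(1-\mu(1))\nu$, gives a c.p.c.\ order zero map $\mu'':M_k\to C$ with
$$
\tau(1-\mu''(1))\le\tfrac{15}{16}\,\tau(1-\mu(1))\quad\text{for all limit traces }\tau.
$$
Iterating and passing to a diagonal sequence, we obtain a c.p.c.\ order zero map $\mu:M_k\to C$ with $\tau(1-\mu(1))=0$ for all limit traces. Thus $\mu(1)=1$, and a unital order zero map is a homomorphism.
\end{proof}

\begin{rem}
Amenable separable \CA s in $\cD$ are in fact $\cZ$-stable. This is proved in the appendix of \cite{GL2}. It now also follows from \ref{Tcu}(1) and the recent theorem that separable amenable simple pure \CA s are $\cZ$-stable \cite{Reg}. Neither result is needed above.
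\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{TC} J. Carri\'on, J. Castillejos, S. Evington, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Tracially complete $C^*$-algebras}, arXiv:2310.20594.

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, Acta Math., to appear, arXiv:2307.06480.

\bibitem{CETW} J. Castillejos, S. Evington, A. Tikuisis and S. White, \emph{Classifying maps into uniform tracial sequence algebras}, M\"unster J. Math. \textbf{14} (2021), 265--281, and erratum.

\bibitem{CEI} K. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for $C^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{EGLN1} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{Simple stably projectionless $C^*$-algebras with generalized tracial rank one}, J. Noncommut. Geom. \textbf{14} (2020), 251--347.

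\bibitem{EGLN2} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable $KK$-contractible $C^*$-algebras with finite nuclear dimension}, J. Geom. Phys. \textbf{158} (2020), 103861.

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a $C^*$-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{Reg} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear $C^*$-algebras}, arXiv:2610.09390.

\bibitem{Ga1} J. Gabe, \emph{A note on non-unital absorbing extensions}, Pacific J. Math. \textbf{284} (2016), 383--393.

\bibitem{Ga2} J. Gabe, \emph{A new proof of Kirchberg's $\mathcal O_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020), 247--289.

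\bibitem{Gar} E. Gardella, \emph{A classification theorem for amenable, strongly outer actions}, arXiv:2612.11494.

\bibitem{GL2} G. Gong and H. Lin, \emph{On classification of non-unital amenable simple $C^*$-algebras, II}, J. Geom. Phys. \textbf{158} (2020), 103865.

\bibitem{GL3} G. Gong and H. Lin, \emph{On classification of non-unital amenable simple $C^*$-algebras, III: the range and the reduction}, Ann. K-Theory \textbf{7} (2022).

\bibitem{GL4} G. Gong and H. Lin, \emph{On classification of non-unital amenable simple $C^*$-algebras, IV: stably projectionless $C^*$-algebras}, Ann. K-Theory \textbf{9} (2024).

\bibitem{HR} J. Hjelmborg and M. R\o rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. \textbf{155} (1998), 153--170.

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

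\bibitem{Rob} L. Robert, \emph{Remarks on $\cZ$-stable projectionless $C^*$-algebras}, Glasg. Math. J. \textbf{58} (2016), 273--277.

\bibitem{Ror} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Sch1} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. \textbf{192} (2020), 309--352.

\bibitem{Sch2} C. Schafhauser, \emph{$KK$-rigidity of simple nuclear $C^*$-algebras}, arXiv:2408.02745.

\bibitem{Sz} G. Szab\'o, \emph{The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem{Ti} A. Tikuisis, \emph{Nuclear dimension, $\cZ$-stability, and algebraic simplicity for stably projectionless $C^*$-algebras}, Math. Ann. \textbf{358} (2014), 729--778.

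\bibitem{Wi} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure $C^*$-algebras}, Invent. Math. \textbf{187} (2012), 259--342.

\bibitem{WZ} W. Winter and J. Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
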